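\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\M}{\mathcal M}
\newcommand{\Work}{\mathsf{Work}}
\newcommand{\Firm}{\mathsf{Firm}}
\newcommand{\Pause}{\mathsf{Pause}}

\title{Assortative Search with Imperfectly Transferable Utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conditions for assortative matching under random search are known when utility is perfectly transferable and when it is not transferable at all. I study the case in between, where partners bargain along a nonlinear Pareto frontier. For a class of bargaining rules that includes Nash bargaining, I give necessary and sufficient conditions on primitives for matching to be assortative in every market, stationary or not. Weaker conditions suffice in steady state. With transferable utility, the characterization reduces to the conditions of Shimer and Smith. With constant absolute risk aversion, their inequalities must hold with explicit margins proportional to risk aversion. In particular, the benchmark output function $xy$ fails to guarantee sorting at any positive level of risk aversion, even in steady state.
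\end{abstract}

\section{Introduction}

Partners can usually compensate one another, but rarely at a constant rate. Workers are risk averse, wages are taxed, and spouses trade consumption against time. Partners also take time to find. Each of these facts changes the answer to the question of who matches with whom. \citet{ln} extend the sorting theorem of \citet{becker} to imperfectly transferable utility in a frictionless market. \citet{ss} extend it to random search with perfectly transferable utility. To my knowledge, no sorting condition has been available for a market with both features.

This paper gives the exact condition. Workers and firms meet at random and bargain along a smooth Pareto frontier that depends on their types. Higher types are more productive, and the frontier satisfies the Legros--Newman condition. Entry and meeting rates may vary over time. I ask which frontiers and bargaining rules make matching assortative in every equilibrium of every such market.

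The answer concerns the two ways in which a worker's value can change: he waits, or he meets a firm. Fix an offer from one firm, and consider workers of different types who are each indifferent to that offer. Measure their losses from waiting and their gains from meetings in units of that firm's utility. Theorem~\ref{T:main} shows that sorting is guaranteed if and only if the losses are concave, and the gains convex, in the worker's marginal willingness to pay for a better firm, and a monotonicity condition holds at the best and worst firms. The same must be true with the sides exchanged. Theorem~\ref{T:steady} shows that a weaker condition, on the ratio of gains to losses, suffices in steady state.

The main difficulty is that a worker's share of the surplus depends on his own outside option in a nonlinear way. He therefore cannot obtain another type's terms by copying that type's acceptance decisions, and the usual comparison of values across types is unavailable. I instead follow over time the hypothetical offer that leaves two given workers indifferent, and I show that it never becomes strictly attractive to a third, higher worker. For the converse, I construct markets that isolate a single episode of waiting or meeting.

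The conditions are explicit in the leading application. Suppose partners divide output $f(x,y)$ by Nash bargaining and have constant absolute risk aversion $A$. Apart from a boundary condition, sorting is guaranteed exactly when
\[
(\log f_x)_{xy}\ge Af_{xy},\qquad(\log f_y)_{xy}\ge Af_{xy},\qquad(\log f_{xy})_{xy}\ge Af_{xy}.
\]
At $A=0$ these are the conditions of \citet{ss}. I also treat unequal risk aversion, including risk-neutral firms. If risk aversion is strictly decreasing, no output function guarantees sorting in every market. Nonetheless, for arbitrary smooth concave utilities, strong enough complementarity guarantees sorting in every steady state.

\subsection*{Related Literature}

The closest papers treat the two polar cases. \citet{ss} give sufficient conditions for steady states with transferable utility, and I use their notion of sorting. \citet{smith} treats steady states with non-transferable utility. \citet{bs25} derive the weakest sufficient conditions for non-transferable utility outside the steady state. I follow them in asking for conditions that hold up in all non-stationary markets. \citet{bs21} study non-stationary markets with transferable utility and pair-specific shocks, and extend the single-peakedness result of Shimer and Smith to that setting. I do not claim sufficiency under transferable utility as new.

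Imperfectly transferable utility is well understood without frictions; see \citet{ln} and the survey of \citet{ces}. With frictions, \citet{es} study the sorting of risk-averse workers under directed search, and \citet{hq} study how wealth affects mismatch in a quantitative search model.

The proofs use implementable, or generalized convex, value functions and their duality, as developed by \citet{ns}. \citet{fkm} and \citet{mz} show, in screening problems, that a curvature condition governs whether averages of such functions are implementable. The curvature condition below plays an analogous role for the dynamics of search and bargaining.

\section{Matching Model}

\subsubsection*{Payoffs and Offers}

Workers have types $x\in[0,1]$ and firms have types $y\in[0,1]$. A pair that matches collects its payoffs and leaves the market. An agent who never matches gets zero. If firm $y$ gets $b$, worker $x$ can get at most $\phi(x,y,b)$.

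Payoffs lie in open intervals $I$ (for workers) and $J$ (for firms), both containing zero. The function $\phi:[0,1]^2\times J\to I$ is $C^2$, satisfies $\phi_b<0$, and is onto $I$ for each $(x,y)$. Let $\psi(x,y,\cdot)$ be the inverse of $\phi(x,y,\cdot)$. Types are productive: $\phi_x\ge0$, $\phi_y\ge0$, and $\phi(0,0,0)\ge0$. Write $\bar a=\phi(1,1,0)$ and $\bar b=\psi(1,1,0)$.

An \emph{offer} is a pair $k=(y,b)$ consisting of a firm type and a payoff for that firm. It is \emph{admissible} if $0\le b\le\bar b$. Define
\[
\phi_k(x)=\phi(x,y,b),\qquad m_k(x)=-\phi_b(x,y,b),\qquad z_k(x)=\frac{\phi_y(x,y,b)}{m_k(x)}.
\]
I call $\phi_k$ the \emph{curve} of the offer, and $y$ its type. The number $m_k(x)$ is the rate at which firm utility converts into worker utility. The number $z_k(x)$ is the worker's marginal willingness to pay for a better firm. I maintain the strict differential form of the Legros--Newman condition.

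\begin{assumption}[Single Crossing]
For every offer $k$, $z_k'>0$ on $[0,1]$.
\end{assumption}

All of these assumptions remain true when the two sides are exchanged (see Lemma~\ref{L:sc} in the Appendix). Every definition below therefore has a counterpart for firms.

\subsubsection*{Bargaining}

Suppose $x$ and $y$ meet with outside options $a\in[0,\bar a]$ and $b\in[0,\bar b]$. They match if and only if $a\le\phi(x,y,b)$. A \emph{bargaining rule} specifies the gains $g(x,y,a,b)$ of the worker and $h(x,y,a,b)$ of the firm over their outside options. I assume that
\begin{enumerate}
\item $g$ and $h$ are continuous, and Lipschitz in $(a,b)$ uniformly in $(x,y)$;
\item $0\le g\le[\phi(x,y,b)-a]_+$ and $0\le h\le[\psi(x,y,a)-b]_+$, and both gains are positive when $a<\phi(x,y,b)$;
\item $g$ is nonincreasing in $a$, and $h$ is nonincreasing in $b$.
\end{enumerate}
One example is a take-it-or-leave-it offer by a random proposer, where $g=\beta[\phi-a]_+$ and $h=(1-\beta)[\psi-b]_+$ with $\beta\in(0,1)$. Another is Nash bargaining on a concave frontier.\footnote{Suppressing types, the firm's payoff $q\ge b$ solves $\phi(q)-a+\phi_b(q)(q-b)=0$. The derivative of the left side in $q$ is at most $2\phi_b(q)<0$. Hence $q$ is Lipschitz in $(a,b)$ and decreasing in $a$. The gain $g=-\phi_b(q)(q-b)$ is increasing in $q$, so it falls with $a$. The argument for $h$ is symmetric.}

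\subsubsection*{Search and Equilibrium}

Time $t\ge0$ is continuous. Let the finite measures $\mu_t$ and $\nu_t$ be the stocks of unmatched workers and firms. A worker meets firms in $dy$ at rate $\rho_t\nu_t(dy)$, and a firm meets workers in $dx$ at rate $\rho_t\mu_t(dx)$.

A \emph{market} consists of discount rates $r,\tilde r>0$ for the two sides, meeting rates $\rho_t\ge0$, initial stocks, and nonnegative entry flows $\eta_t$ and $\tilde\eta_t$. Meeting rates and entry flows are measurable and locally bounded in time.

\begin{defn}[Search Equilibrium]
An \emph{equilibrium} consists of stocks $(\mu_t,\nu_t)$ and values $w_t(x)\in[0,\bar a]$ and $v_t(y)\in[0,\bar b]$. The values are jointly measurable and locally absolutely continuous in $t$. For every type and almost every $t$,
\begin{align}
rw_t(x)&=\dot w_t(x)+\rho_t\int g(x,y,w_t(x),v_t(y))\,\nu_t(dy),\label{E:w}\\
\tilde rv_t(y)&=\dot v_t(y)+\rho_t\int h(x,y,w_t(x),v_t(y))\,\mu_t(dx).\label{E:v}
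\end{align}
The \emph{matching set} is $\M_t=\{(x,y):w_t(x)\le\phi(x,y,v_t(y))\}$. For every Borel set $E$,
\[
\mu_t(E)=\mu_0(E)+\int_0^t\Big[\eta_{t'}(E)-\rho_{t'}(\mu_{t'}\otimes\nu_{t'})\big(\M_{t'}\cap(E\times[0,1])\big)\Big]dt',
\]
and symmetrically for $\nu_t$. A \emph{steady state} is an equilibrium in which nothing depends on $t$.
\end{defn}

Values are defined for all types, whether or not they are present. The sufficiency results use only \eqref{E:w} and \eqref{E:v}. They therefore cover meeting rates that depend on the stocks. They also cover steady states in which matches yield flow payoffs and dissolve at rate $\delta$, as in \citet{ss}, since there the flow values solve the same equations with $r+\delta$ in place of $r$.

\begin{defn}[Assortative Matching]
A matching set $\M$ is \emph{assortative} if
\begin{enumerate}
\item[(i)] it is a lattice: if $x_1<x_2$, $y_1<y_2$, and $(x_1,y_2),(x_2,y_1)\in\M$, then $(x_1,y_1),(x_2,y_2)\in\M$;
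\item[(ii)] no type is shut out: every worker type and every firm type belongs to some pair in $\M$.
\end{enumerate}
The primitives $(\phi,g,h)$ \emph{guarantee sorting} if $\M_t$ is assortative at every date in every equilibrium of every market.
\end{defn}

As in \citet{ss}, (i) and (ii) together say that each type matches with a nonempty interval of partners, whose endpoints weakly rise with own type.

\section{Equilibrium Sorting}

\subsection{Implementable Values}

An offer $k$ \emph{supports} $w$ at $x_0$ if $\phi_k\le w$ on $[0,1]$ with equality at $x_0$. Call $w$ \emph{implementable} if it is supported at every point, and define implementability of $v$ symmetrically. Implementable values are those that could result from frictionless choice out of some menu of offers. That menu need not be the one on the market.

\begin{lem}\label{L:impl}
Suppose $w$ and $v$ are implementable, and let $\M=\{(x,y):w(x)\le\phi(x,y,v(y))\}$. If every worker type has a partner in $\M$, or every firm type does, then $\M$ is assortative.
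\end{lem}

The task is thus to determine when search keeps values implementable.

\subsection{Sorting in Every Market}

Fix an admissible offer $k=(y,b)$ and let $D_k=\{x:\phi_k(x)\ge0\}$. The \emph{drifts along $k$} are the following functions on $D_k$:
\[
\underbrace{-\frac{\phi_k(x)}{m_k(x)}}_{\text{waiting}}\qquad\text{and}\qquad
\underbrace{\frac{g(x,y',\phi_k(x),b')}{m_k(x)}}_{\text{meeting }k'}\quad\text{for each admissible }k'=(y',b').
\]
They measure, in the firm's utility, how discounting and meetings change the value of a worker whose outside option is the offer $k$. They depend only on primitives.

\begin{defn}[Curvature and Endpoint Conditions]
The \emph{curvature condition} holds for workers if every drift along every admissible offer $k$ is a convex function of $z_k$. The \emph{endpoint condition} holds for workers if every such drift is nondecreasing in $x$ when $k$ has type $0$, and nonincreasing in $x$ when $k$ has type $1$.
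\end{defn}

\begin{thm}[Assortative Search]\label{T:main}
The primitives guarantee sorting if and only if the curvature and endpoint conditions hold for both workers and firms. Moreover, if the curvature condition fails on either side, the lattice property itself fails in some equilibrium whose stocks have full support.
\end{thm}

For intuition, let an offer move at velocity $(\dot y,\dot b)$. Its curve then moves at velocity
\begin{equation}\label{E:vel}
\dot\phi_k(x)=m_k(x)\big(z_k(x)\dot y-\dot b\big).
\end{equation}
A drift that is affine in $z_k$ therefore just replaces one offer by another. In general, the slope of a drift in $z_k$ is the speed at which it raises the type of a worker's supporting offer. The curvature condition says that this speed is greater for higher workers, so supporting offers stay in order. The endpoint condition says that they stay within the range of firm types.

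\subsection{Sorting in Steady State}

In a steady state, waiting and meeting exactly offset, so only their ratio matters. For admissible $k$ and $k'$, define the \emph{relative gain} $G_{k,k'}$ and an increasing index $\zeta_k$ on $\{\phi_k>0\}$ by
\[
G_{k,k'}(x)=\frac{g(x,y',\phi_k(x),b')}{\phi_k(x)},\qquad
\zeta_k'(x)=\Big(\frac{m_k(x)}{\phi_k(x)}\Big)^2z_k'(x).
\]

\begin{thm}[Steady States]\label{T:steady}
Suppose the lowest types produce nothing: $\phi(x,0,0)=\phi(0,y,0)=0$ for all $x$ and $y$. Suppose that, on both sides, every relative gain $G_{k,k'}$ is convex in $\zeta_k$, and is nonincreasing when $k$ has type $1$. Then every steady state is assortative.
\end{thm}

The hypotheses on relative gains follow from those of Theorem~\ref{T:main}. Write $G=\gamma/\alpha$ with $\gamma=g/m_k$ and $\alpha=\phi_k/m_k$. Then $dG/d\zeta=\alpha\gamma_z-\gamma\alpha_z$. This is nondecreasing when $\gamma$ is convex and $\alpha$ is concave in $z$, and it is nonpositive when $\gamma$ is nonincreasing and $\alpha$ is nondecreasing. Proposition~\ref{P:general} below shows that the hypotheses on relative gains are strictly weaker.

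\subsection{Discussion}

The necessity half of Theorem~\ref{T:main} uses non-stationary markets in which the two sides may discount at different rates. I do not obtain an exact condition for steady states alone. Theorem~\ref{T:steady} gives a sufficient condition, and Proposition~\ref{P:fail} gives a necessary one under constant risk aversion.

The two conditions of Theorem~\ref{T:main} also have different roles. The curvature condition is necessary even if sorting is defined by the lattice property alone. The endpoint condition is shown to be necessary because its failure allows a type to be shut out.

Finally, the results describe all equilibria and do not assert that one exists in every market; see \citet{sb25} for existence in the polar cases. The counterexamples are constructed directly. Strictly non-transferable utility is outside the model, since its frontier is not smooth.

\section{Risk Aversion}

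Suppose a pair divides output $f(x,y)$, where $f$ is smooth, $f(0,0)\ge0$, $f_x\ge0$, $f_y\ge0$, and $f_{xy}>0$. Workers and firms have smooth concave utilities $U$ and $V$ on $\mathbb R$, with $U',V'>0$ and $U(0)=V(0)=0$. Then
\[
\phi(x,y,b)=U\big(f(x,y)-V^{-1}(b)\big).
\]
Single crossing is equivalent to $f_{xy}>0$, so risk aversion plays no role in frictionless sorting. Throughout this section, partners use the symmetric Nash solution.

\subsection{Constant Absolute Risk Aversion}

Let $U(c)=(1-e^{-Ac})/A$ and $V(d)=(1-e^{-Bd})/B$, with $A,B\ge0$. A coefficient of zero means linear utility.

\begin{prop}[Exact Conditions]\label{P:cara}
The primitives guarantee sorting if and only if, for all $x,y\in(0,1]$,
\begin{gather}
f_x(x,0)=f_y(0,y)=0,\label{E:a}\\
(\log f_x)_{xy}\ge Af_{xy},\qquad(\log f_y)_{xy}\ge Bf_{xy},\label{E:b}\\
(\log f_{xy})_{xy}\ge\Big(\frac{A+B}{2}+|A-B|\Big)f_{xy}.\label{E:c}
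\end{gather}
\end{prop}

When $A=B=0$, these are the boundary and log-supermodularity conditions of \citet{ss} for increasing output. Differences in risk aversion raise the required complementarity. For example, the margin in \eqref{E:c} is $A$ when firms are as risk averse as workers, and $3A/2$ when firms are risk neutral.

The conditions can be met at any level of risk aversion. For $K>0$ and $\theta\in(0,1)$, let
\begin{equation}\label{E:ex}
f(x,y)=-\frac1K\log(1-\theta xy).
\end{equation}
Then $(\log f_x)_{xy}=(\log f_y)_{xy}=Kf_{xy}$ and $(\log f_{xy})_{xy}=2Kf_{xy}$. Hence \eqref{E:ex} guarantees sorting exactly when $K\ge\max\{A,B\}$.

The margins in \eqref{E:b} are needed even if attention is restricted to steady states.

\begin{prop}[Failure in Steady State]\label{P:fail}
If \eqref{E:b} fails, the lattice property fails in some steady state with full support and $r=\tilde r$. In particular, this happens for $f(x,y)=xy$ whenever $A>0$ or $B>0$.
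\end{prop}

In the example, one abundant worker type pins down the outside options of all firms. A better worker gains more from a better firm, but he also has more to lose by waiting. Risk aversion strengthens the second effect. When \eqref{E:b} fails, a better worker accepts a firm that a worse worker rejects as too unproductive.

\subsection{Beyond Constant Risk Aversion}

\begin{prop}[General Concave Utilities]\label{P:general}\leavevmode
\begin{enumerate}
\item[(i)] If $-U''/U'$ is strictly decreasing, the endpoint condition fails for every $f$. Hence no output function guarantees sorting in every market.
\item[(ii)] For any $U$, $V$, and $\bar f>0$, there is a constant $K$ with the following property. If $f\le\bar f$, $f(x,0)=f(0,y)=0$, and $(\log f_{xy})_{xy}\ge Kf_{xy}$ everywhere, then every steady state is assortative.
\end{enumerate}
\end{prop}

The family \eqref{E:ex} contains functions that satisfy part (ii) and have $f(1,1)=\bar f$. Part (i) arises because the best workers are the least risk averse, so they gain the most from a given chance at additional surplus. Their outside options can then be so high, for a time, that no firm will meet them.

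\section{Conclusion}

This paper characterizes when random search sorts agents who bargain along a nonlinear frontier. Beyond frictionless single crossing, sorting requires a curvature restriction on waiting and on meeting, together with a restriction at the extreme types. With transferable utility, the restriction on waiting is log-supermodularity of marginal products, and the restriction on meeting is log-supermodularity of the cross-partial. Risk aversion tightens both. Thus preferences that are irrelevant for sorting in a frictionless market can overturn it in a market with search.

\appendix
\section{Proofs}

Throughout, $\|\cdot\|$ is the supremum norm. I use the scalar comparison principle: if $F_\tau(a)$ is Lipschitz in $a$ uniformly in $\tau$, then a subsolution of $\dot a=F_\tau(a)$ that starts weakly below a supersolution stays weakly below it.

\begin{lem}[Crossing of Curves]\label{L:sc}
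Let $k$ and $k'$ have types $y<y'$. If $\phi_{k'}(x_0)\ge\phi_k(x_0)$, then $\phi_{k'}>\phi_k$ on $(x_0,1]$. If $\phi_{k'}(x_0)\le\phi_k(x_0)$, then $\phi_{k'}<\phi_k$ on $[0,x_0)$. Curves of the same type coincide or never meet. Curves of positive type have positive slope. Single crossing also holds with the sides exchanged.
\end{lem}

\begin{proof}
The curve of type $y$ through $(x,a)$ has slope $\phi_x(x,y,\psi(x,y,a))$. Since $\psi_y=z$ and $\phi_y=mz$, the derivative of this slope in $y$ is $\phi_{xy}+\phi_{xb}z=mz_x>0$. Thus $\phi_{k'}-\phi_k$ has a positive derivative at each of its zeros, which gives the first two claims. The third follows from $\phi_b<0$. The fourth holds because the slope is nonnegative at $y=0$. Finally, this slope equals $-\psi_x/\psi_a$, the firm's marginal willingness to pay for a better worker.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{L:impl}]
By symmetry, suppose every worker has a partner. Given $y$, let $(x_y,a)$ support $v$ at $y$. Then $\psi(x_y,y',a)\le v(y')$ for all $y'$, with equality at $y$. Equivalently, $\phi(x_y,y',v(y'))\le a$, with equality at $y$. So $y$ is a favorite firm of worker $x_y$. Since this worker has some partner, $(x_y,y)\in\M$. Hence no type is shut out.

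Next, the partners of a firm form an interval. Suppose its curve lies weakly above $w$ at two points, and take a curve that supports $w$ at a point between them. The firm's curve lies weakly above the supporting curve at the two outer points. By Lemma~\ref{L:sc}, it does so at the middle point too.

Now let $x_1<x_2$, $y_1<y_2$, and $(x_1,y_2),(x_2,y_1)\in\M$. If $x_{y_1}\le x_1$, then $x_1$ lies between two partners of $y_1$. If $x_{y_1}>x_1$, then $x_1$ prefers $y_1$ to $y_2$ by Lemma~\ref{L:sc}, because $x_{y_1}$ weakly does. In both cases $(x_1,y_1)\in\M$. Similarly, either $x_{y_2}\ge x_2$ and $x_2$ lies between two partners of $y_2$, or $x_{y_2}<x_2$ and $x_2$ prefers $y_2$ to $y_1$. So $(x_2,y_2)\in\M$.
\end{proof}

Let $\mathcal W$ be the set of implementable $w$ with $0\le w\le\phi(\cdot,1,0)$, and define $\mathcal V$ symmetrically. The supporting offers of these functions lie in a compact set. Hence the functions are continuous, and $\mathcal W$ and $\mathcal V$ are closed under uniform limits.

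\begin{lem}[Search Preserves Implementability]\label{L:inv}
Suppose the curvature and endpoint conditions hold on both sides. Then $0\in\mathcal W$. Moreover, let $(\lambda_\tau)$ be a measurable family of measures of bounded mass on admissible offers, and put
\[
F_\tau(x,a)=-ra+\int g(x,y',a,b')\,\lambda_\tau(dy',db').
\]
If $w_0\in\mathcal W$ and $\partial_\tau w_\tau(x)=F_\tau(x,w_\tau(x))$, then $w_\tau\in\mathcal W$ for all $\tau\ge0$.
\end{lem}

\begin{proof}
The offer $k=(0,\psi(0,0,0))$ is admissible, with $\phi_k(0)=0$ and $\phi_k\ge0$. Its waiting drift is nondecreasing, so $\phi_k\equiv0$. Thus $0\in\mathcal W$. The same argument for firms shows that $\phi(0,y,0)$ does not depend on $y$.

The constants $0$ and $\phi(x,1,0)$ are a subsolution and a supersolution, so $0\le w_\tau\le\phi(\cdot,1,0)$. In particular,
\begin{equation}\label{E:zero}
w_\tau(0)\le\phi(0,y,0)\qquad\text{for all }y.
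\end{equation}

For an absolutely continuous path $k_\tau=(y_\tau,b_\tau)$ of admissible offers, use \eqref{E:vel} to define, on $D_{k_\tau}$,
\[
e_\tau(x)=\frac{F_\tau(x,\phi_{k_\tau}(x))-\partial_\tau\phi_{k_\tau}(x)}{m_{k_\tau}(x)}
=\frac{F_\tau(x,\phi_{k_\tau}(x))}{m_{k_\tau}(x)}-z_{k_\tau}(x)\dot y_\tau+\dot b_\tau.
\]
The first term on the right is a nonnegative combination of drifts, so $e_\tau$ is convex in $z_{k_\tau}$. If the curves pass through $(x_1,w_\tau(x_1))$ for all $\tau$, then $[x_1,1]\subseteq D_{k_\tau}$ and $e_\tau(x_1)=0$ for almost all $\tau$. The path $\tau\mapsto\phi_{k_\tau}(x)$ is a subsolution if $e_\tau(x)\ge0$, and a supersolution if $e_\tau(x)\le0$.

\emph{Step 1: the curve of type $1$ through $(x_1,w_\tau(x_1))$ lies weakly above $w_\tau$ on $[x_1,1]$.} This offer is admissible because $0\le w_\tau(x_1)\le\phi(x_1,1,0)$. By the endpoint condition $e_\tau$ is nonincreasing, so $e_\tau\le0$ on $[x_1,1]$. By comparison, it is enough to check the claim at $\tau=0$. A curve that supports $w_0$ at $x>x_1$ lies weakly below the given curve at $x_1$ and has type at most $1$. By Lemma~\ref{L:sc}, it also lies weakly below it at $x$.

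\emph{Step 2: the curve of type $0$ through $(0,w_\tau(0))$ lies weakly below $w_\tau$.} This offer is admissible by \eqref{E:zero}. Now $e_\tau$ is nondecreasing, so $e_\tau\ge0$. At $\tau=0$, the curve lies weakly below any curve that supports $w_0$ at $0$. Comparison gives the claim.

\emph{Step 3: chords.} Call an offer a \emph{chord over $(x_1,x_2)$}, where $x_1<x_2$, if its curve agrees with $w_\tau$ at both points. I claim that the chord exists, is admissible, and lies weakly below $w_\tau$ on $[x_2,1]$.

Suppose first that an admissible chord exists for all $\tau$. The map $y\mapsto\phi(x_2,y,\psi(x_1,y,a))$ has derivative $m(x_2)(z(x_2)-z(x_1))$, evaluated along the curve. This is bounded away from zero for $y\in[0,1]$ and $a\in[0,\bar a]$. Hence the chord is unique and is a Lipschitz function of $(w_\tau(x_1),w_\tau(x_2))$. Along this path of offers, $e_\tau$ is convex in $z$ and vanishes at $x_1$ and $x_2$. Therefore $e_\tau\ge0$ on $[x_2,1]$. At $\tau=0$, a curve that supports $w_0$ at $x_2$ meets the chord there and lies weakly below it at $x_1$. Its type is thus at least that of the chord, so it lies weakly above the chord on $[x_2,1]$. By comparison, the chord lies weakly below $w_\tau$ on $[x_2,1]$ for all $\tau$.

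If $x_1=0$, the chord exists by Steps 1 and 2 and the intermediate value theorem, and it is admissible by \eqref{E:zero}. So the claim holds in this case.

If $x_1>0$, the chord over $(0,x_1)$ passes through $(x_1,w_\tau(x_1))$ and lies weakly below $w_\tau$ at $x_2$. Together with Step 1, this gives a chord over $(x_1,x_2)$ of weakly higher type. By Lemma~\ref{L:sc}, its value at $0$ is at most $w_\tau(0)$. Hence its firm payoff is nonnegative by \eqref{E:zero}, and it is at most $\bar b$ because $w_\tau(x_1)\ge0$. This proves the claim.

\emph{Step 4: support.} Fix $\tau$ and $x_0<1$. Let $k^n$ be the chord over $(x_0,x_n)$, where $x_n\downarrow x_0$. Its curve lies weakly below $w_\tau$ on $[x_n,1]$. For $x<x_0$, the chord over $(x,x_0)$ meets $\phi_{k^n}$ at $x_0$ and lies weakly below it at $x_n$. By Lemma~\ref{L:sc}, it lies weakly above $\phi_{k^n}$ at $x$, so $\phi_{k^n}(x)\le w_\tau(x)$. Any limit point of $(k^n)$ therefore supports $w_\tau$ at $x_0$. By Step 1, the curve of type $1$ through $(1,w_\tau(1))$ supports $w_\tau$ at $1$.
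\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T:main}: sufficiency]
Let $\mathcal K$ be the set of $(w,v)\in\mathcal W\times\mathcal V$ at which every worker has a partner. It is closed under uniform limits and contains $(0,0)$. By Lemma~\ref{L:impl}, one may equivalently require that every firm has a partner, and every pair in $\mathcal K$ is assortative. I show that equilibrium values lie in $\mathcal K$.

Fix an equilibrium and a horizon $T$, and index all objects by the remaining time $\tau=T-t$. Let $w^T$ solve \eqref{E:w} against the equilibrium firm values $v$, starting from zero at $\tau=0$. Define $v^T$ in the same way against the equilibrium worker values $w$. Since gains are nonincreasing in one's own outside option, comparison gives
\[
0\le w_\tau-w^T_\tau\le\bar ae^{-r\tau},\qquad0\le v_\tau-v^T_\tau\le\bar be^{-\tilde r\tau}.
\]
Since $T$ can be sent to infinity with $t$ fixed, it suffices to prove that $(w^T_\tau,v^T_\tau)\in\mathcal K$.

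Let $\epsilon=T/n$ and $(\hat w_0,\hat v_0)=(0,0)$. On each interval $[j\epsilon,(j+1)\epsilon]$, update the two sides in turn. First let $\hat w$ solve \eqref{E:w} against the firm values $\max\{v_\tau,\hat v_{j\epsilon}\}$. Then let $\hat v$ solve \eqref{E:v} against the worker values $\max\{w_\tau,\hat w_{(j+1)\epsilon}\}$. By Lemma~\ref{L:inv} and its counterpart for firms, $\hat w_\tau\in\mathcal W$ and $\hat v_\tau\in\mathcal V$.

Suppose $(\hat w_{j\epsilon},\hat v_{j\epsilon})\in\mathcal K$. The constant $\max_y\phi(x,y,\hat v_{j\epsilon}(y))$ is at least $\hat w_{j\epsilon}(x)\ge0$. It is a supersolution during the first update, since all gains vanish at that value. Hence $(\hat w_{(j+1)\epsilon},\hat v_{j\epsilon})\in\mathcal K$. The same argument for firms gives $(\hat w_{(j+1)\epsilon},\hat v_{(j+1)\epsilon})\in\mathcal K$. By induction, the pair lies in $\mathcal K$ at all grid points.

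Let $E(\tau)=\|\hat w_\tau-w^T_\tau\|+\|\hat v_\tau-v^T_\tau\|$. All paths are Lipschitz in $\tau$, uniformly in $n$ and in types. Because $v_\tau\ge v^T_\tau$,
\[
0\le\max\{v_\tau,\hat v_{j\epsilon}\}-v_\tau\le\|\hat v_{j\epsilon}-v^T_\tau\|\le E(\tau)+C\epsilon,
\]
and likewise for workers. The gains are Lipschitz, so $E(\tau)\le C'\int_0^\tau(E(\tau')+\epsilon)\,d\tau'$, with $C$ and $C'$ independent of $n$. Gronwall's inequality gives $E=O(\epsilon)$. Since $\mathcal K$ is closed, $(w^T_\tau,v^T_\tau)\in\mathcal K$.
\end{proof}

For necessity, consider three operations on continuous pairs $(w,v)$ with values in $[0,\bar a]\times[0,\bar b]$.
\begin{itemize}
\item $\Work(y,\tau)$ fixes $v$ and lets each $w(x)$ follow $\dot a=g(x,y,a,v(y))$ for time $\tau$.
\item $\Firm(x,\tau)$ fixes $w$ and lets each $v(y)$ follow $\dot b=h(x,y,w(x),b)$ for time $\tau$.
\item $\Pause(\theta)$, for $\theta\in(0,1]$, replaces $(w,v)$ by $(\theta w,0)$.
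\end{itemize}
Let $\mathcal A$ be the uniform closure of the set of pairs reached from $(0,0)$ by finitely many operations. The operations are Lipschitz, so they preserve $\mathcal A$. By Dini's theorem, so do their limits as $\tau\to\infty$. Here $\Work(y,\infty)$ replaces $w$ by $\max\{w,\phi(\cdot,y,v(y))\}$, and $\Firm(x,\infty)$ replaces $v$ by $\max\{v,\psi(x,\cdot,w(x))\}$.

\begin{lem}[Attainable Values]\label{L:att}
Every pair in $\mathcal A$ is a uniform limit of date-zero values of equilibria whose stocks have full support.
\end{lem}

\begin{proof}
Fix a finite list of operations and an integer $n$. Set $r=n^{-3}$ and $\tilde r=n^{-1}$, and let both initial stocks be Lebesgue measure. Calendar time passes through one phase for each operation, in reverse order. After the last phase, $\rho=0$ forever and all values are zero.

The phase for $\Pause(\theta)$ has no meetings and no entry, and lasts $n^2+n^3\log(1/\theta)$. Going backward through it multiplies $w$ by $\theta e^{-1/n}$ and $v$ by at most $e^{-n}$.

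The phase for $\Work(y,\tau)$ begins with one unit of time in which $\rho=0$ and a mass $N$ of type-$y$ firms enters. Here $N$ is $n$ times the total mass of agents already present. Then, for time $\tau$, stocks are held constant and $\rho=1/N$. In this interval $\rho\mu$ and $\rho\nu-\delta_y$ each have mass at most $1/n$, where $\delta_y$ is the unit mass at $y$. By Gronwall's inequality, going backward through the phase performs $\Work(y,\tau)$ up to an error $O(1/n)$. The phase for $\Firm(x,\tau)$ is symmetric.

Given these stocks, solve \eqref{E:w} and \eqref{E:v} backward from zero. This is a Lipschitz differential equation for a pair of continuous functions, and its solution stays in $[0,\bar a]\times[0,\bar b]$. Whenever $\rho>0$, set entry equal to the resulting outflow into matches. The result is an equilibrium. As $n\to\infty$, its date-zero values converge to the outcome of the list of operations.
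\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T:main}: necessity]
By symmetry, suppose a condition fails for workers. Then some drift $\xi$ along an admissible offer $k=(y,b)$ violates it at two or three points $x_i\in D_k$. I find a pair in $\mathcal A$ at which sorting fails through strict inequalities. By Lemma~\ref{L:att}, the same failure then occurs in an equilibrium.

\emph{Step 1: isolating the drift.} I claim that for small $\epsilon>0$ there is $(w^\epsilon,0)\in\mathcal A$ with
\begin{equation}\label{E:pert}
w^\epsilon(x_i)=\phi_k(x_i)+\epsilon\,m_k(x_i)\xi(x_i)+o(\epsilon).
\end{equation}
Since $D_k$ is nonempty, $0\le b\le\psi(1,y,0)$. Starting from $(0,0)$, the operation $\Firm(1,\tau)$ therefore yields $v(y)=b$ for some $\tau\in[0,\infty]$. Applying $\Work(y,\infty)$ and $\Pause(1)$ then yields $([\phi_k]_+,0)$.

If $\xi$ is the waiting drift, apply $\Pause(1-\epsilon)$. If $\xi$ is the drift from meeting $(y',b')$, it is positive at some $x_i$, since otherwise there would be no violation. Thus $b'<\psi(x_i,y',\phi_k(x_i))$, and some $\Firm(x_i,\tau)$ yields $v(y')=b'$. Now apply $\Work(y',\epsilon)$ and $\Pause(1)$. In both cases \eqref{E:pert} holds.

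\emph{Step 2: the endpoint condition.} Suppose $y=1$, $x_1<x_2$, and $\xi(x_1)<\xi(x_2)$. By \eqref{E:pert},
\[
\psi(x_i,1,w^\epsilon(x_i))=b-\epsilon\xi(x_i)+o(\epsilon).
\]
So the curve of type $1$ through $(x_1,w^\epsilon(x_1))$ lies strictly below $w^\epsilon$ at $x_2$. Apply $\Firm(x_1,\infty)$. Every firm's curve is now at most $w^\epsilon(x_1)$ at $x_1$. By Lemma~\ref{L:sc}, it lies weakly below that type-$1$ curve at $x_2$. Hence $\max_{\hat y}\phi(x_2,\hat y,v(\hat y))<w^\epsilon(x_2)$, and $x_2$ is shut out. If instead $y=0$ and $\xi(x_1)>\xi(x_2)$, then $\Firm(x_2,\infty)$ shuts out $x_1$ in the same way.

\emph{Step 3: the curvature condition.} Suppose $x_1<x_2<x_3$, and $\xi(x_2)$ strictly exceeds the interpolation of $\xi(x_1)$ and $\xi(x_3)$ that is affine in $z_k$. This inequality survives small changes in $k$ and the $x_i$, so I may assume $0<y<1$ and $b>0$ before applying Step 1. To arrange this, raise $y$ slightly if it is zero, move $x_1$ slightly to the right so that $\phi_k(x_1)>0$, and then perturb $y$ and $b$.

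By the inverse function theorem, $w^\epsilon$ has a chord $k^\epsilon=(y^\epsilon,b^\epsilon)$ over $(x_1,x_3)$, with $k^\epsilon=k+\epsilon(\dot y,\dot b)+o(\epsilon)$. By \eqref{E:vel} and \eqref{E:pert}, $z_k\dot y-\dot b$ agrees with $\xi$ at $x_1$ and $x_3$. Therefore $\phi_{k^\epsilon}(x_2)<w^\epsilon(x_2)$ for small $\epsilon$.

Apply $\Firm(x_1,\infty)$ to $(w^\epsilon,0)$. Every firm $\hat y\ge y^\epsilon$ now has value $\psi(x_1,\hat y,w^\epsilon(x_1))\ge b^\epsilon>0$, so its curve passes through $(x_1,w^\epsilon(x_1))$. For $\hat y$ slightly above $y^\epsilon$, this curve is strictly below $w^\epsilon$ at $x_2$ and strictly above it at $x_3$. The curve of firm $1$ is strictly above $w^\epsilon$ at $x_2$ for small $\epsilon$, because this is true at $\epsilon=0$ by Lemma~\ref{L:sc}. Hence $(x_2,1)$ and $(x_3,\hat y)$ match, while $(x_2,\hat y)$ does not. The lattice property fails.
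\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T:steady}]
Fix a steady state. If $w(x)>0$, then $x$ gains from some meeting, so he has a partner. Hence $w\le\phi(\cdot,1,0)$, and likewise $v(0)\le\psi(1,0,0)=0$. If $w(x)=0$, then firm $0$ is a partner of $x$, and the offer $(0,0)$ supports $w$ at $x$. By Lemma~\ref{L:impl} and symmetry, it remains to support $w$ at a point $x_0$ with $w(x_0)>0$.

The map $a\mapsto\rho\int g(x,y',a,v(y'))\,\nu(dy')-ra$ is strictly decreasing and vanishes at $w(x)$. Its sign at a candidate value therefore locates $w(x)$, a test that \citet{witt} uses to compare truthful and deviating values. Thus, for admissible $k$ and $\phi_k(x)>0$, the difference $w(x)-\phi_k(x)$ has the sign of $H_k(x)-1$, where
\[
H_k(x)=\frac\rho r\int G_{k,(y',v(y'))}(x)\,\nu(dy').
\]
By hypothesis, $H_k$ is convex in $\zeta_k$.

Let $k(y)$ be the offer of type $y$ through $(x_0,w(x_0))$. Its firm payoff is continuous and nondecreasing in $y$, negative at $y=0$, and nonnegative at $y=1$. So there is $y_0>0$ such that $k(y_0)=(y_0,0)$ and $k(y)$ is admissible on $[y_0,1]$. Define the closed sets
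\[
Y^-=\{y\in[y_0,1]:\phi_{k(y)}\le w\text{ on }[0,x_0]\},\qquad
Y^+=\{y\in[y_0,1]:\phi_{k(y)}\le w\text{ on }[x_0,1]\}.
\]
Since $H_{k(y)}(x_0)=1$, convexity prevents $H_{k(y)}$ from falling below $1$ on both sides of $x_0$. Thus $Y^-\cup Y^+=[y_0,1]$. Also $1\in Y^-$, because $H_{k(1)}$ is nonincreasing.

For $k=k(y_0)$, the curve vanishes at $0$ and has positive slope. Hence there are constants $0<C_1\le C_2$ with $C_1x\le\phi_k(x)\le\phi(x,1,0)\le C_2x$. Gains are at most $\phi(x,1,0)$, so $H_k$ is bounded on $(0,1]$. Meanwhile $\zeta_k(x)\to-\infty$ as $x\downarrow0$. A convex function that is bounded near $-\infty$ is nondecreasing, so $y_0\in Y^+$.

Since $[y_0,1]$ is connected, some $y$ lies in both sets. The offer $k(y)$ supports $w$ at $x_0$.
\end{proof}

\subsubsection*{Calculations for Risk-Averse Partners}

Fix admissible offers $k=(y,V(d))$ and $k'=(y',V(d'))$. Write
\[
c(x)=f(x,y)-d,\qquad s(x)=f(x,y')-d'-c(x)
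\]
for the worker's reservation consumption and the surplus from meeting $k'$. Then $m_k=U'(c)/V'(d)$ and $z_k=V'(d)f_y(x,y)$. When $s\ge0$, Nash bargaining gives the worker $c+q$, where $q\in[0,s]$ solves
\begin{equation}\label{E:nash}
\frac{U(c+q)-U(c)}{U'(c+q)}=\frac{V(d'+s-q)-V(d')}{V'(d'+s-q)}.
\end{equation}
Each side has derivative at least one in that party's share. Hence $q$ is smooth in $(s,c,d')$ and $q_s>0$. Define
\[
\Psi(c)=\frac{U(c)}{U'(c)},\qquad\Gamma(s,c,d')=\frac{U(c+q)-U(c)}{U'(c)}.
\]
Up to the constant factor $V'(d)$, the drifts are $-\Psi(c(x))$ and $\Gamma([s(x)]_+,c(x),d')$. Let $A_U=-U''/U'$ and $A_V=-V''/V'$. The left side of \eqref{E:nash} is $q+A_U(c)q^2/2+O(q^3)$, and the right side has the analogous expansion. Hence $q=s/2+(A_V(d')-A_U(c))s^2/16+O(s^3)$, and
\begin{equation}\label{E:exp}
\Gamma(s,c,d')=\frac s2+\frac{A_V(d')-3A_U(c)}{16}\,s^2+O(s^3).
\end{equation}

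A smooth function of $x$ is convex in $z_k$ if and only if its image under
\[
L=\partial_x^2-\frac{f_{xxy}(x,y)}{f_{xy}(x,y)}\,\partial_x
\]
is nonnegative. For fixed $x$, the function $f_x(x,\cdot)$ is strictly increasing, so one can write $f_{xx}(x,\cdot)=R(f_x(x,\cdot))$. Put $p=f_x(x,y)=c'(x)$ and $\Delta=f_x(x,y')-p=s'(x)$. Then $R'(p)=f_{xxy}/f_{xy}$, and direct differentiation gives
\begin{gather}
Lc=R(p)-pR'(p),\qquad Ls=R(p+\Delta)-R(p)-R'(p)\Delta,\label{E:L}\\
\frac{(\log f_x)_{xy}}{f_{xy}}=\frac{pR'(p)-R(p)}{p^2}\quad(y>0),\qquad\frac{(\log f_{xy})_{xy}}{f_{xy}}=R''(p).\label{E:R}
\end{gather}
Finally, $s$ is monotone in $x$, and gains are continuous, nonnegative, and zero where $s\le0$. Convexity of a meeting drift or a relative gain therefore needs to be checked only where $s>0$.

\begin{proof}[\bf Proof of Proposition~\ref{P:cara}]
Here $\Psi'(c)=e^{Ac}$, and $\Gamma$ is an increasing function of $s$ alone. I translate each condition of Theorem~\ref{T:main}.

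\emph{Endpoints.} The surplus $s(x)$ is nondecreasing if $y=0$ and nonincreasing if $y=1$, while $c(x)$ is always nondecreasing. So the only restriction is that the waiting drift be nondecreasing when $y=0$. Since $D_k=[0,1]$ for $d=0$, this is equivalent to $f_x(\cdot,0)=0$. With its counterpart for firms, it is \eqref{E:a}.

\emph{Waiting.} We have $L[\Psi(c)]=e^{Ac}(Lc+Ap^2)$. By \eqref{E:L} and \eqref{E:R}, this is nonpositive everywhere if and only if the first inequality in \eqref{E:b} holds. The boundary cases follow by continuity. Firms give the second inequality.

\emph{Meeting.} Let $u\ge0$ be the common value in \eqref{E:nash}, and put $P=1+Au$ and $Q=1+Bu$. Then $\Gamma=u/P$ and $ds/du=1/P+1/Q$, so $\Gamma'=Q/(P(P+Q))$. Differentiating again,
\[
\kappa(s):=-\frac{\Gamma''}{\Gamma'}=\frac{A-B}{P+Q}+\frac{(A+B)PQ}{(P+Q)^2}\le\kappa^*:=\frac{|A-B|}2+\frac{A+B}4.
\]
Equality holds at $s=0$ if $A\ge B$. Where $s>0$,
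\[
L[\Gamma(s)]=\Gamma'(s)\big(Ls-\kappa(s)\Delta^2\big).
\]
Condition \eqref{E:c} says that $R''\ge2\kappa^*$. It implies $Ls\ge\kappa^*\Delta^2$, so the workers' meeting drifts are convex. Since \eqref{E:c} is symmetric in the two sides, so are the firms'.

Conversely, suppose all meeting drifts are convex, and assume by symmetry that $A\ge B$. Fix an interior point $(x,y)$ and let $d=f(x,y)/2>0$. For $y'$ near $y$, every small $s(x)>0$ arises from an admissible $k'$. Letting $s(x)\downarrow0$ gives $Ls\ge\kappa^*\Delta^2$. Letting $y'\to y$ gives $R''\ge2\kappa^*$, which is \eqref{E:c}.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{P:fail}]
By symmetry and continuity, suppose the first inequality in \eqref{E:b} fails on $[x^*,x_2]\times\{y^*\}$, where $(x^*,y^*)$ is interior and $x_2>x^*$. Fix $x_1\in(x^*,x_2)$ and put
\[
C(x)=f(x,y^*)-f(x^*,y^*),\qquad Z(x)=f_y(x,y^*)-f_y(x^*,y^*).
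\]
By the preceding proof, $\Psi(C)$ is strictly convex in $Z$ on $[x^*,x_2]$. Both vanish at $x^*$, so there is $\sigma>0$ with
\begin{equation}\label{E:sigma}
\frac{\Psi(C(x_1))}{Z(x_1)}<\sigma<\frac{\Psi(C(x_2))}{Z(x_2)}.
\end{equation}

Set $r=\tilde r=\rho=1$. In this proof, write $w=U(c)$ and $v=V(d)$. The steady-state form of \eqref{E:w} is
\[
\Psi(c(x))=\int\Gamma\big([f(x,y)-c(x)-d(y)]_+\big)\,\nu(dy),
\]
and there is a symmetric equation for firms. Any solution is a steady state once entry is set equal to the outflow into matches.

First take $\mu=N'\delta_{x^*}$ and $\nu=N\delta_{y^*}$. The equations make $c(x^*)$ and $d(y^*)$ continuous nondecreasing functions of $s^*=f(x^*,y^*)-c(x^*)-d(y^*)$. This determines $s^*>0$ uniquely, and hence all values.

Let $N'\to\infty$ with $N$ fixed. Since $d$ is bounded, $s^*\to0$. Thus $c(x^*)\to0$ and $d(y)\to f(x^*,y)$ for every $y>0$. In the limit, $c(x_i)$ solves $\Psi(c)=N\Gamma(C(x_i)-c)$, and $(x_1,y^*)$ has positive surplus. Because $\Gamma'(0)=1/2$, these limits satisfy
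\[
C(x_i)-c(x_i)=\frac{2\Psi(C(x_i))}N+o(1/N)\qquad\text{as }N\to\infty.
\]
For $y_N=y^*-2\sigma/N$, the limiting surplus of $(x_i,y_N)$ is therefore
\[
f(x_i,y_N)-f(x^*,y_N)-c(x_i)=\frac2N\big[\Psi(C(x_i))-\sigma Z(x_i)\big]+o(1/N).
\]
By \eqref{E:sigma}, for large $N$ this is negative at $x_1$ and positive at $x_2$. Fix such an $N$, and then a large $N'$. The pairs $(x_1,y^*)$ and $(x_2,y_N)$ have positive surplus, while $(x_1,y_N)$ has negative surplus. The lattice property fails.

For full support, add $\epsilon$ times Lebesgue measure to both stocks. Each side's values are an order-reversing function of the other side's. Iterating the composition of these two maps from zero gives a bounded increasing sequence, whose limit is a solution by dominated convergence. Its values at $x^*$ and $y^*$ solve the two unperturbed equations up to $O(\epsilon)$. By uniqueness, they converge to the unperturbed values as $\epsilon\to0$, and then so do the values of all other types. The three strict inequalities survive.
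\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{P:general}]
For part (i), take $k=(1,V(\epsilon))$ and $k'=(1,0)$. Then $s\equiv\epsilon$ and $c(x)=f(x,1)-\epsilon$. For small $\epsilon$, both $1/2$ and $1$ lie in $D_k$. By \eqref{E:exp}, the meeting drift is strictly larger at $1$ than at $1/2$. This violates the endpoint condition.

For part (ii), I verify the hypotheses of Theorem~\ref{T:steady} for workers. The argument for firms is symmetric. The relevant arguments $(s,c,d')$ lie in the compact set $[0,\bar f]^3$.

First, the gain $g=U(c+q)-U(c)$ is nonincreasing in $c$ for fixed $(s,d')$. If an increase in $c$ lowers $q$, this follows from concavity. If it weakly raises $q$, then both $U'(c+q)$ and the right side of \eqref{E:nash} weakly fall, and $g$ is their product. When $y=1$, the surplus $s$ is nonincreasing and $c$ is increasing in $x$. The relative gain $g/U(c)$ is then nonincreasing, as required.

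The same observation gives $\Gamma_c\le A_U\Gamma$. Since $\Psi'=1+A_U\Psi$,
\begin{equation}\label{E:key}
\Gamma\Psi'-\Psi\Gamma_c\ge\Gamma.
\end{equation}
Where $s>0$, the relative gain $\Gamma/\Psi$ is convex in $\zeta_k$ if and only if $\Psi L\Gamma-\Gamma L\Psi\ge0$. By the chain rule,
\begin{align*}
\Psi L\Gamma-\Gamma L\Psi={}&\Psi\Gamma_s\,Ls+(\Gamma\Psi'-\Psi\Gamma_c)(-Lc)\\
&+\Psi\big(\Gamma_{ss}\Delta^2+2\Gamma_{sc}\Delta p+\Gamma_{cc}p^2\big)-\Gamma\Psi''p^2.
\end{align*}
By assumption $R''\ge K$, and $R(0)=0$ because $f(\cdot,0)=0$. So \eqref{E:L} gives $Ls\ge K\Delta^2/2$ and $-Lc\ge Kp^2/2$. On the compact set, $\Gamma_s\ge C_1$ for some $C_1>0$, and hence $\Gamma\ge C_1s$. By \eqref{E:key}, the first line is at least
\[
\tfrac12C_1K(\Psi\Delta^2+sp^2).
\]
At $s=0$ we have $\Gamma=0$ and $\Gamma_s=1/2$ for all $(c,d')$. Therefore $\Gamma$, $\Gamma_{sc}$, and $\Gamma_{cc}$ are all $O(s)$. Using $2|\Delta p|\le\Delta^2+p^2$, the second line is at most $C_2(\Psi\Delta^2+sp^2)$ in absolute value. The constants $C_1$ and $C_2$ depend only on $U$, $V$, and $\bar f$. Any $K\ge2C_2/C_1$ works for workers. Take the larger of the thresholds for the two sides.
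\end{proof}

\end{document}
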